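\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\de}{\partial}
\newcommand{\Co}{\mathcal C}
\newcommand{\Gen}{\mathrm{Gen}(\mathbb D)}
\newcommand{\id}{{\sf id}}
\def\v{\varphi}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Evolution families: a short proof]{Evolution families and the Loewner equation in the unit disc: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Bracci,
Contreras and D\'{\i}az-Madrigal which identifies the evolution families
of order $d\in[1,+\infty]$ in the unit disc with the flows of Herglotz
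vector fields of the same order. Both implications are derived from one
elementary lemma on holomorphic self-maps. The proof uses neither the
Berkson-Porta formula, nor the hyperbolic distance, nor measurable
selections.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The method which Loewner \cite{Loewner} invented in 1923 describes
univalent maps of the unit disc $\D$ by means of a differential equation
\begin{equation}\label{ode}
\dot w=G(w,t),\qquad w(s)=z.
\end{equation}
In the radial theory, developed by Kufarev and Pommerenke (see
\cite[Chapter 6]{Pommerenke}), the solutions fix the origin. In the
chordal theory, on which Schramm's work \cite{Schramm} is based, they fix
a boundary point.

Bracci, Contreras and D\'{\i}az-Madrigal \cite{BCD1} showed that no fixed
point is needed. They considered {\sl evolution families of order $d$},
that is, families $(\v_{s,t})$ of holomorphic self-maps of $\D$ which
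compose like a flow and whose orbits have speed bounded by
$L^d$-functions. They matched these with {\sl Herglotz vector fields of
order $d$}, that is, fields $G(z,t)$ with $L^d$-bounds which generate a
semigroup for almost every frozen $t$ (the definitions are recalled in
Section \ref{defs}). Our purpose is to give a simpler proof of their main
result, \cite[Theorem 1.1]{BCD1}:

\begin{theorem}\label{main}
Let $d\in[1,+\infty]$. Every evolution family $(\v_{s,t})$ of order $d$
in $\D$ admits an essentially unique Herglotz vector field $G$ of order
$d$ such that, for each $z\in\D$ and each $s\geq0$,
\begin{equation}\label{main-eq}
\frac{\de\v_{s,t}(z)}{\de t}=G(\v_{s,t}(z),t)
\quad\hbox{for a.e. } t\in[s,+\infty).
\end{equation}
Conversely, every Herglotz vector field $G$ of order $d$ satisfies
\eqref{main-eq} with exactly one evolution family $(\v_{s,t})$ of order
$d$.
\end{theorem}

Essential uniqueness is the assertion that any two such fields $G,H$ have
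$G(\cdot,t)=H(\cdot,t)$ for almost every $t$.

In \cite{BCD1}, global existence for \eqref{ode} is obtained by
differentiating the hyperbolic distance between two solutions and then
comparing escaping times. In the other direction, the Berkson-Porta
formula \cite{BP} and the maximal theorem give accumulation points for
the sequence $n(\v_{t,t+1/n}-\id)$, and a measurable selection theorem
chooses one for each $t$. Uniqueness then comes from univalence and a
separate differentiability theorem. A similar scheme works on complete
hyperbolic manifolds, see \cite{BCD2} and Arosio and Bracci \cite{AB}.

The treatment closest to ours is that of Contreras, D\'{\i}az-Madrigal
and Gumenyuk \cite[Section 2]{CDG}. They characterize the flows of
semicomplete fields on general domains by studying $t\mapsto\v_{s,t}$ as
an absolutely continuous curve in a space of holomorphic functions.
There, however, semicompleteness is a hypothesis. Moreover, in
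\cite{BCD2}, \cite{AB} and \cite{CDG} the bound on the speed of the
orbits is assumed uniform on compact sets, whereas Theorem \ref{main}
assumes it only point by point.

We work throughout with the cone of functions
\[
F(z)=a-\overline a z^2-zq(z),\qquad a\in\C,\quad \Re q\geq0.
\]
By the minimum principle it contains $f-\id$ for every holomorphic
self-map $f$ of $\D$, and its elements satisfy two inequalities (Lemma
\ref{key}). The first bounds the radial component of $F$, and gives
global existence by a single integration. The second bounds $F$ by its
values at two points, and makes the quotients $(\v_{t,t+h}-\id)/h$
locally bounded for almost every $t$. These quotients converge at the
points $\v_{s,t}(z)$ with $s$ and $z$ rational, and such points are dense
in $\D$. Hence they converge everywhere, and their limit is $G$. One
formula, \eqref{recover}, then gives both measurability and uniqueness.
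Nothing has to be proved beforehand about univalence or joint continuity
of the family. Besides elementary function theory, we quote only Vitali's
convergence theorem, basic Lebesgue theory and Carath\'eodory's existence
theorem for ordinary differential equations.

The ingredients are known, and our contribution is the shorter route
through them. The description of infinitesimal generators by the above
cone, and by the corresponding flow invariance inequality, is due to
Aharonov, Elin, Reich and Shoikhet \cite{AERS}, \cite{ARS} (see also
\cite[Section 3.5]{Shoikhet}); we use that inequality as one does in the
autonomous case. That $f-\id$ is a generator is proved in \cite{RS}. The
two-point bound appears in essence in the proof of
\cite[Theorem 6.2]{BCD1}, where it is applied to the field after the
field has been selected. A growth estimate is applied to the quotients
themselves in \cite[Section 4.1]{AB}, and a two-point inequality for the
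hyperbolic distance is given in \cite{CS}. Differentiating at countably
many points and concluding by normality is classical
\cite[Section 6.1]{Pommerenke}; compare \cite[Theorem 6.4]{BCD1} and
\cite[Section 2.2]{CDG}. Rational initial times tending to $t$ are used,
for another purpose, in \cite[Section 4]{BCD2}. Finally, \eqref{two} is
the usual linearization of the difference of two solutions
\cite[Chapter V]{Hartman}. Everything we need from these sources is
proved below.

The paper is arranged as follows. Section \ref{preli} contains the lemma
on the cone, and Section \ref{defs} the definitions. In Section
\ref{toEF} we integrate Herglotz vector fields (Theorem \ref{VF-EF}). In
Section \ref{toVF} we differentiate evolution families (Theorem
\ref{EF-VF}) and conclude the proof of Theorem \ref{main}.

\section{Preliminaries from semigroup theory}\label{preli}

A {\sl semigroup} is a family $(\phi_t)_{t\geq0}$ of holomorphic
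self-maps of $\D$ with $\phi_0=\id$ and $\phi_{t+s}=\phi_t\circ\phi_s$,
such that $\phi_t\to\id$ uniformly on compacta as $t\to0$. A holomorphic
function $F:\D\to\C$ is its {\sl infinitesimal generator} if
$\de\phi_t(z)/\de t=F(\phi_t(z))$ for all $z\in\D$ and $t\geq0$. The set
of infinitesimal generators is denoted by $\Gen$.

Every holomorphic $F:\D\to\C$ can be written in exactly one way as
\begin{equation}\label{rep}
F(z)=a-\overline a z^2-zq(z),\qquad a=F(0),
\end{equation}
with $q$ holomorphic in $\D$. Let $\Co$ be the set of those $F$ for which
$\Re q\geq0$. For $z\neq0$ the number $q(z)$ is a real-linear function of
$F(0)$ and $F(z)$. Therefore $\Co$ is stable under multiplication by
positive constants, and it contains every holomorphic function which is a
pointwise limit of elements of $\Co$.

\begin{lemma}\label{key}
If $f:\D\to\D$ is holomorphic, then $f-\id\in\Co$. Moreover, for all
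$F\in\Co$ and $z\in\D$,
\begin{align}
\Re\big(\overline zF(z)\big)&\leq|F(0)|\,(1-|z|^2),\label{radial}\\
|F(z)|&\leq\frac{17}{1-|z|}\,\big(|F(0)|+|F(1/2)|\big).\label{growth}
\end{align}
\end{lemma}

\begin{proof}
For $F=f-\id$ we have $|a|<1$ and $q(z)=1+(a/z-\overline az)-f(z)/z$. On
the circle $|z|=r<1$ this gives
\[
\Re q(z)=1+\Big(\frac1{r^2}-1\Big)\Re(a\overline z)-\Re\frac{f(z)}z
\geq1-\Big(\frac1r-r\Big)-\frac1r.
\]
By the minimum principle the same lower bound holds for $|z|\leq r$.
Letting $r\to1$ we find $\Re q\geq0$.

Now let $F\in\Co$. By \eqref{rep},
\[
\Re\big(\overline zF(z)\big)=(1-|z|^2)\,\Re(a\overline z)-|z|^2\,\Re q(z),
\]
which proves \eqref{radial}. Next, if $\Re q>0$, the Schwarz lemma
applied to $(q-q(0))/(q+\overline{q(0)})$ yields
\[
\big|\,|q(z)|-|q(0)|\,\big|\leq|z|\,\big(|q(z)|+|q(0)|\big).
\]
This extends to $\Re q\geq0$ on replacing $q$ by $q+\varepsilon$ and
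letting $\varepsilon\to0^+$. Hence $|q(0)|\leq3|q(1/2)|$ and
$|q(z)|\leq2|q(0)|/(1-|z|)$. Since $q(1/2)=2a-\overline a/2-2F(1/2)$, we
obtain
\[
|F(z)|\leq2|a|+|q(z)|\leq2|a|+\frac{15|a|+12|F(1/2)|}{1-|z|},
\]
and \eqref{growth} follows.
\end{proof}

\section{Evolution families and Herglotz vector fields}\label{defs}

The two definitions below are those of \cite{BCD1}. From now on
$d\in[1,+\infty]$, and measurability refers to the Lebesgue measure. A
dot denotes the derivative in $t$, and a prime the derivative in $z$.

\begin{definition}
Holomorphic maps $\v_{s,t}:\D\to\D$, $0\leq s\leq t<+\infty$, form an
{\sl evolution family of order $d$} when
\begin{enumerate}
\item[EF1.] $\v_{s,s}=\id$;
\item[EF2.] $\v_{s,t}=\v_{u,t}\circ\v_{s,u}$ whenever $s\leq u\leq t$;
\item[EF3.] to each $z\in\D$ and $T>0$ there corresponds a non-negative
$k_{z,T}\in L^d([0,T])$ with
\[
|\v_{s,t}(z)-\v_{s,u}(z)|\leq\int_u^tk_{z,T}(\xi)\,d\xi,
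\qquad 0\leq s\leq u\leq t\leq T.
\]
\end{enumerate}
\end{definition}

By EF3, each map $t\mapsto\v_{s,t}(z)$ is locally absolutely continuous
on $[s,+\infty)$. Taking $u=s$ in EF3 we also see that
\begin{equation}\label{near}
\lim_{s\to t^-}\v_{s,t}(z)=z,\qquad z\in\D,\ t>0.
\end{equation}

\begin{definition}
A function $G:\D\times[0,+\infty)\to\C$ is a {\sl weak holomorphic vector
field of order $d$} when
\begin{enumerate}
\item[WHVF1.] $G(z,\cdot)$ is measurable for each $z$;
\item[WHVF2.] $G(\cdot,t)$ is holomorphic for each $t$;
\item[WHVF3.] to each compact $K\subset\D$ and $T>0$ there corresponds
$k_{K,T}\in L^d([0,T])$ with $\max_{z\in K}|G(z,t)|\leq k_{K,T}(t)$ for
a.e. $t\in[0,T]$.
\end{enumerate}
It is a {\sl Herglotz vector field of order $d$} if, in addition,
$G(\cdot,t)\in\Gen$ for almost every $t$.
\end{definition}

A {\sl trajectory} of $G$ starting at $(z,s)$ is a locally absolutely
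continuous map $w:[s,b)\to\D$, with $s<b\leq+\infty$, such that $w(s)=z$
and $\dot w(t)=G(w(t),t)$ almost everywhere. We use Carath\'eodory's
existence and continuation theorem in the following form. It needs only
continuity of $G$ in $z$, together with WHVF1 and WHVF3.

\begin{theorem}\label{Cara}\cite[Chapter 2, Section 1]{CL}
Let $G$ be a weak holomorphic vector field, $z\in\D$ and $s\geq0$. There
is a trajectory $w:[s,b)\to\D$ starting at $(z,s)$ such that either
$b=+\infty$, or $w([s,b))$ lies in no compact subset of $\D$.
\end{theorem}

\section{From Herglotz vector fields to evolution families}\label{toEF}

\begin{theorem}\label{VF-EF}
Let $G$ be a weak holomorphic vector field of order $d$ with
$G(\cdot,t)\in\Co$ for almost every $t$. Then for each $(z,s)$ there is
exactly one trajectory $[s,+\infty)\ni t\mapsto\v_{s,t}(z)$ starting at
$(z,s)$. The maps $\v_{s,t}$ are univalent and form an evolution family
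of order $d$.
\end{theorem}

\begin{proof}
We prove in turn (a) existence, (b) uniqueness, and (c) the properties of
the maps $\v_{s,t}$.

\textit{Part (a):} By \eqref{radial}, every trajectory $w$ satisfies
\[
\frac{d}{dt}\log\big(1-|w|^2\big)
=-\frac{2\,\Re\big(\overline w\,G(w,t)\big)}{1-|w|^2}\geq-2|G(0,t)|
\]
almost everywhere. Given $r\in(0,1)$ and $T>0$, define $R\in[r,1)$ by
\[
1-R^2=(1-r^2)\exp\Big(-2\int_0^T|G(0,\xi)|\,d\xi\Big).
\]
Integrating, we find that as long as $w$ is defined,
\begin{equation}\label{trap}
|w(s)|\leq r\ \hbox{ and }\ s\leq t\leq T
\quad\Longrightarrow\quad|w(t)|\leq R.
\end{equation}
Thus $b=+\infty$ in Theorem \ref{Cara}.

\textit{Part (b):} Keep $r,T,R$ as above. By WHVF3 and Cauchy's estimate,
there is $L\in L^1([0,T])$ with $\max_{|z|\leq R}|G'(z,\xi)|\leq L(\xi)$
almost everywhere. Let $w_1,w_2$ be trajectories on $[s,+\infty)$ with
$|w_1(s)|,|w_2(s)|\leq r$, and put
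\[
Q(\xi):=\frac{G(w_2(\xi),\xi)-G(w_1(\xi),\xi)}{w_2(\xi)-w_1(\xi)}
\]
if $w_1(\xi)\neq w_2(\xi)$, and $Q(\xi):=0$ otherwise. The function $Q$
is measurable, since the numerator equals $\dot w_2-\dot w_1$ almost
everywhere. By \eqref{trap}, $|Q|\leq L$ a.e. on $[s,T]$. Solving the
linear equation $\dot w_2-\dot w_1=Q\,(w_2-w_1)$, we get
\begin{equation}\label{two}
w_2(t)-w_1(t)=\big(w_2(s)-w_1(s)\big)\exp\int_s^tQ(\xi)\,d\xi,
\qquad s\leq t\leq T.
\end{equation}
As $r$ and $T$ are arbitrary, trajectories are unique and the maps
$\v_{s,t}$ are injective.

\textit{Part (c):} Property EF1 is clear, and EF2 follows from
uniqueness. For $|z|\leq r$, property EF3 follows from \eqref{trap} and
WHVF3 with $K=\{|w|\leq R\}$.

It remains to prove holomorphy. Fix $|z|<r$ and $s\leq t\leq T$, and let
$z_n\to z$ with $z_n\neq z$ and $|z_n|\leq r$. Let $Q_n$ be the function
$Q$ of the trajectories starting at $(z,s)$ and $(z_n,s)$. For each
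$\xi\in[s,T]$, formula \eqref{two} and the bound $|Q_n|\leq L$ show that
$\v_{s,\xi}(z_n)$ differs from $\v_{s,\xi}(z)$ and tends to it. Hence
$Q_n(\xi)\to G'(\v_{s,\xi}(z),\xi)$. By \eqref{two} and dominated
convergence,
\[
\lim_{n\to\infty}\frac{\v_{s,t}(z_n)-\v_{s,t}(z)}{z_n-z}
=\exp\int_s^tG'(\v_{s,\xi}(z),\xi)\,d\xi.
\]
So $\v_{s,t}$ is complex differentiable at $z$.
\end{proof}

The autonomous case identifies the cone, and shows that the fields in
Theorem \ref{VF-EF} are precisely the Herglotz vector fields.

\begin{corollary}\label{cone}
$\Co=\Gen$.
\end{corollary}

\begin{proof}
If $F$ generates $(\phi_t)$, then $F$ is the pointwise limit of
$(\phi_h-\id)/h$ as $h\to0^+$, so $F\in\Co$ by Lemma \ref{key}.

Conversely, let $F\in\Co$ and apply Theorem \ref{VF-EF} to
$G(z,t):=F(z)$. By uniqueness $\v_{s,t}=\v_{0,t-s}$, so the maps
$\phi_t:=\v_{0,t}$ satisfy $\phi_0=\id$ and
$\phi_{t+s}=\phi_t\circ\phi_s$. The identity
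$\phi_t(z)=z+\int_0^tF(\phi_\xi(z))\,d\xi$ and \eqref{trap} show that
$\phi_t\to\id$ uniformly on compacta as $t\to0$. The integrand is
continuous, so $\de\phi_t(z)/\de t=F(\phi_t(z))$ for every $t\geq0$.
\end{proof}

\section{From evolution families to Herglotz vector fields}\label{toVF}

\begin{theorem}\label{EF-VF}
Let $(\v_{s,t})$ be an evolution family of order $d$. There is a set
$E\subset(0,+\infty)$ of full measure such that, for $t\in E$, the limit
\[
G(z,t):=\lim_{h\to0^+}\frac{\v_{t,t+h}(z)-z}{h}
\]
exists uniformly on compacta of $\D$. Put $G(\cdot,t):=0$ for
$t\notin E$. Then $G$ is a Herglotz vector field of order $d$ satisfying
\eqref{main-eq}. If $H(z,t)$ is continuous in $z$ and also satisfies
\eqref{main-eq}, then $H(\cdot,t)=G(\cdot,t)$ for almost every $t$.
\end{theorem}

\begin{proof}
We prove in turn (a) the existence of the limit, (b) equation
\eqref{main-eq}, and (c) measurability and uniqueness. Fix a countable
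dense set $Z\subset\D$.

\textit{Part (a):} With the functions of EF3, set $k:=k_{0,n}+k_{1/2,n}$
on $[n-1,n)$ for $n=1,2,\ldots$, so that $k\in L^d_{\rm loc}([0,+\infty))$.
By Lemma \ref{key}, the quotients
\[
F_{t,h}:=\frac{\v_{t,t+h}-\id}{h},\qquad h>0,
\]
belong to $\Co$. Hence \eqref{growth}, and EF3 at the points $0$ and
$1/2$, give
\begin{equation}\label{bound}
|F_{t,h}(z)|\leq\frac{17}{1-|z|}\cdot\frac1h\int_t^{t+h}k(\xi)\,d\xi
\qquad\hbox{whenever } t+h\leq\lfloor t\rfloor+1.
\end{equation}
Let $E$ be the set of those $t>0$ such that
\begin{enumerate}
\item[(i)] $\frac1h\int_t^{t+h}k(\xi)\,d\xi\to k(t)<+\infty$ as $h\to0^+$;
\item[(ii)] $\dot\v_{s,t}(z)$ exists for all rational $s\in[0,t)$ and all
$z\in Z$.
\end{enumerate}
These are countably many conditions, and by Lebesgue's differentiation
theorem each fails only on a null set. So $E$ has full measure.

Fix $t\in E$. By (i) and \eqref{bound}, the functions $F_{t,h}$ with $h$
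small are uniformly bounded on compacta. By EF2,
\begin{equation}\label{quot}
F_{t,h}(\v_{s,t}(z))=\frac{\v_{s,t+h}(z)-\v_{s,t}(z)}{h},
\qquad z\in\D,\ 0\leq s\leq t.
\end{equation}
Thus, by (ii), $F_{t,h}$ converges as $h\to0^+$ at every point
$\v_{s,t}(z)$ with $s\in[0,t)$ rational and $z\in Z$. By \eqref{near},
these points are dense in $\D$. Vitali's theorem now shows that $F_{t,h}$
converges uniformly on compacta to a holomorphic function $G(\cdot,t)$.
This function belongs to $\Co$, hence to $\Gen$ by Corollary \ref{cone},
and \eqref{bound} gives
\[
|G(z,t)|\leq\frac{17\,k(t)}{1-|z|}.
\]
So $G$ satisfies WHVF2, and WHVF3 with exponent $d$.

\textit{Part (b):} Let $z\in\D$ and $s\geq0$ be arbitrary. For almost
every $t>s$ we have $t\in E$ and $\dot\v_{s,t}(z)$ exists. For such $t$,
letting $h\to0^+$ in \eqref{quot} gives \eqref{main-eq}.

\textit{Part (c):} Let $H$ be continuous in $z$ and satisfy
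\eqref{main-eq}; by Part (b), $H=G$ is one such function. Fix $z\in\D$,
put $s_n(t):=\lfloor nt\rfloor/n$, and define almost everywhere
\[
D_n(t):=\dot\v_{j/n,\,t}(z)\quad\hbox{for }\ \frac jn\leq t<\frac{j+1}n,
\quad j=0,1,\ldots
\]
On each of these intervals $D_n$ is the derivative of an absolutely
continuous function, so $D_n$ is measurable. Only countably many initial
times occur. Hence, for almost every $t$, equation \eqref{main-eq} gives
$D_n(t)=H(\v_{s_n(t),t}(z),t)$ for all $n$. By \eqref{near} and EF1,
$\v_{s_n(t),t}(z)\to z$, and therefore
\begin{equation}\label{recover}
H(z,t)=\lim_{n\to\infty}D_n(t)\quad\hbox{for a.e. } t.
\end{equation}
Taking $H=G$ we obtain WHVF1, so $G$ is a Herglotz vector field of order
$d$. Since $D_n$ does not depend on $H$, formula \eqref{recover} also
shows that $H(z,\cdot)=G(z,\cdot)$ almost everywhere. Thus, for $t$
outside one null set, $H(\cdot,t)$ and $G(\cdot,t)$ agree on $Z$, and by
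continuity they agree on $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is contained in Theorem \ref{EF-VF}. For the second,
let $G$ be a Herglotz vector field of order $d$. By Corollary \ref{cone},
Theorem \ref{VF-EF} applies and provides an evolution family of order $d$
satisfying \eqref{main-eq}. The orbits of any other such family are
trajectories of $G$, by EF1 and EF3. Since trajectories are unique, the
two families coincide.
\end{proof}

The same argument recovers \cite[Corollary 6.3]{BCD1}.

\begin{corollary}
All the maps of an evolution family are univalent.
\end{corollary}

\begin{proof}
By Theorem \ref{EF-VF} the family is the flow of a Herglotz vector field,
and Theorem \ref{VF-EF} applies.
\end{proof}

\end{document}
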